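\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Sharp asymptotics for the intrinsic volumes of Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every intrinsic volume of the Orlicz ball $\{x\in\R^n:\sum_iM(x_i)\le n\rho\}$ up to a factor $1+o(1)$. The convex function $M$ need not be smooth or even, and the order may depend on the dimension in any way. This sharpens the exponential profile found by Sadok. For sublinear orders the prefactor is a Poisson weight that does not depend on $M$. For proportional orders the relative error is $O(1/n)$, and each coordinate may have its own function. We also show that, in every dimension, the intrinsic volumes of the sublevel sets of an arbitrary convex function are given by a two-parameter minimization, up to a factor polynomial in the order. The proofs compare the Wills functional of a sublevel set with an integral of the Moreau envelope.
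\end{abstract}

\maketitle

\section{Introduction}

Mean width, surface area and volume belong, after normalization, to one sequence of functionals of a convex body $K\subseteq\R^n$, its intrinsic volumes $V_0(K),\dots,V_n(K)$. We study this sequence for the Orlicz balls
\[
K_n(c)=\Bigl\{x\in\R^n:\sum_{i=1}^nM(x_i)\le c\Bigr\},\qquad c=n\rho,\quad\rho>0.
\]
Sadok \cite{Sadok} proved that $V_j(K_n(n\rho))=\exp\{n\cI(j/n)+o(n)\}$ with an explicit profile $\cI$, provided that $M$ is even, convex, vanishes only at $0$, and lies in $C^1(\R)\cap C^2(\R\setminus\{0\})$. This confirmed, for these bodies, a conjecture of Kabluchko, Marynych, and Prochno \cite[Conjecture~2.19]{KMP}.

In this paper we identify the factor $e^{o(n)}$. Our main result, Theorem~\ref{thm:main}, does so for all orders $0\le j\le n$ and for every finite convex $M$ with $\min M=M(0)=0$ and $M(\pm\infty)=\infty$. If a Gibbs measure of $M$ has finite Fisher information, the answer is a single formula (Corollary~\ref{cor:one}). Uniformly in $j$, with $\alpha=j/n$,
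\[
V_j(K_n(n\rho))\sim\frac{\gamma((n-j)/2)}{\gamma(j)\gamma(n-j)}\sqrt{\frac{2\alpha}{\Delta(\alpha)}}\;e^{n\cI(\alpha)},
\qquad\gamma(x)=\Gamma(x+1)\Bigl(\frac ex\Bigr)^x,
\]
where $\Delta$ is an explicit combination of one-dimensional integrals. Without that condition the orders $j=n-o(n)$ carry a factor given by a one-dimensional integral, whose universal value can then fail (Remark~\ref{rem:fisher}).

Two further results go beyond a common function $M$. Theorem~\ref{thm:bounds} determines $V_j(\{F\le c\})$, for an arbitrary convex $F$, up to a factor $O(j^{3/2})$. For generalized Orlicz balls, where $F(x)=\sum_iM_i(x_i)$, the factor is $O(j)$, and this order is optimal. Theorem~\ref{thm:bulk} gives sharp asymptotics for generalized Orlicz balls at proportional orders. These results answer the questions on generalized Orlicz balls, on regularity and symmetry, and on rates of convergence raised at the end of \cite{Sadok}.

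The main tool is Hadwiger's representation of the Wills functional as an integral of $e^{-\dist^2/2}$. Replacing the constraint $F\le c$ by a Lagrange multiplier turns the squared distance into a Moreau envelope, which separates over the coordinates. At sublinear orders we show that this replacement costs only a factor $1+o(1)$. At the other orders it leads to an exact formula for the Laplace transform in $c$. The transform, its factorization for smooth $M$, and the use of log-concavity in $c$ to invert it are due to Sadok, who extended a formula of \cite{KMP} for $\ell_p$ balls. Our derivation uses no curvatures.

The closest earlier sharp results are the following. For $\ell_p$ balls with $1<p<\infty$, asymptotic equivalents are given in \cite[Theorem~2.13]{KMP} when $j$ is fixed, when $n-j$ is fixed, and when $j/n\to\alpha\in(0,1)$. That theorem does not cover the intermediate ranges $1\ll j\ll n$ and $1\ll n-j\ll n$. For Orlicz balls, the case $j=n$ is treated in \cite{BW,KP}. Jog and Anantharam \cite{JA} had proved by superadditivity that an exponential profile exists for the typical sets of any log-concave law on $\R$. Theorem~\ref{thm:bounds} supplies a formula in that generality. Log-concavity of Hadwiger's integrand is exploited in \cite{AHY,LMNPT}, and Bender's local limit theorem is applied to conic intrinsic volumes in \cite{Kab}.

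\section{Setup and main results}

\subsection{Notation and preliminaries}

We write $x_n\sim y_n$ if $x_n/y_n\to1$. We set $\gamma(0)=1$ and $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. Then $\gamma(x)=\sqrt{2\pi x}\,(1+O(1/x))$ as $x\to\infty$, and
\begin{equation}\label{eq:binom}
\binom nj=\frac{\gamma(n)}{\gamma(j)\gamma(n-j)}e^{nH(j/n)}.
\end{equation}
We use four known facts.
\begin{enumerate}[label=(P\arabic*)]
\item For nonempty compact convex $K\subseteq\R^n$ and $\tau>0$, by \cite{Hadwiger},
\[
W_K(\tau):=\sum_{j=0}^nV_j(K)\tau^j=(2\pi)^{-n/2}\int_{\R^n}e^{-\dist(x,\sqrt{2\pi}\tau K)^2/2}\dd x.
\]
\item The sequence $j!\,V_j(K)$ is log-concave \cite{McMullen}.
\item For convex $F$ with compact sublevel sets and $j\ge1$, the function $c\mapsto V_j(\{F\le c\})^{1/j}$ is concave. This follows from the general Brunn--Minkowski theorem \cite[Section~7.4]{Schneider}.
\item Let $I_n$ be integer-valued with log-concave laws, let $m_n$ be integers, and let $\sigma_n\to\infty$. If $(I_n-m_n)/\sigma_n$ is asymptotically standard normal, then $\sigma_n\Pr(I_n=m_n)\to(2\pi)^{-1/2}$ \cite{Bender}. Likewise, log-concave densities on $\R$ that converge weakly to a normal density converge to it uniformly \cite[Proposition~2]{CS}.
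\end{enumerate}

\subsection{Defining functions}

A \emph{defining function} is a convex $M\colon\R\to[0,\infty)$ with $M(0)=0$ and $M(s)\to\infty$ as $|s|\to\infty$. Let $\ell$ be the length of $\{M=0\}$. The graph $\cG=\{(s,r):r\in\partial M(s)\}$ of the subdifferential is a monotone curve through the origin. It carries the two measures $\mathrm ds$ and $\mathrm dr$. For $\theta,\lambda>0$ put $h=\lambda M(s)$ and
\[
Z=\int_{\cG}e^{-h-\theta r^2}\dd s,\qquad
A=\int_{\cG}r^2e^{-h-\theta r^2}\dd s,\qquad
B=\int_{\cG}e^{-h-\theta r^2}\dd r,\qquad
b=\sqrt{\theta/\pi}\,B.
\]
These are functions of $(\theta,\lambda)$, and $Z$ is also defined for $\theta=0$. For smooth $M$ we have $\mathrm dr=M''(s)\dd s$, and $Z,A,B$ are the functions of \cite{Sadok}. Dividing each integrand by its integral gives three probability measures on $\cG$, with expectations $\E_Z,\E_A,\E_B$ and variances $\Var_Z,\Var_A,\Var_B$.

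\subsection{Variational exponent}

Fix $\rho>0$. For $0<\alpha<1$ let
\[
\cI(\alpha)=H(\alpha)+\inf_{\lambda>0}\sup_{\theta>0}\{\lambda\rho+\alpha\log Z+(1-\alpha)\log b\}.
\]
By Lemma~\ref{lem:saddle}, the optimal pair $(\theta_\alpha,\lambda_\alpha)$ is the unique solution of
\begin{equation}\label{eq:opt}
2\alpha\theta B=(1-\alpha)\lambda Z,\qquad\alpha\E_Zh+(1-\alpha)\E_Bh=\lambda\rho.
\end{equation}
At this pair we define
\begin{equation}\label{eq:Delta}
\Delta(\alpha)=\bigl(\alpha\Var_Zh+(1-\alpha)\Var_Bh\bigr)\Bigl(1+\frac{\alpha B}{\lambda A}\Bigr)+\alpha(1-\alpha)(1-\E_Zh+\E_Bh)^2.
\end{equation}
At the endpoints, $\cI(0)=0$ and $\cI(1)=\min_{\lambda>0}\{\lambda\rho+\log Z(0,\lambda)\}$. The last function of $\lambda$ is strictly convex and tends to $\infty$ at both ends of $(0,\infty)$. We denote its minimizer by $\lambda_1$, and write $v_1$ for $\Var_Zh$ at $(0,\lambda_1)$.

\subsection{Main result}

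\begin{theorem}[Sharp asymptotics]\label{thm:main}
Let $M$ be a defining function, $\rho>0$, and $j=j_n\in\{0,\dots,n\}$. Put $k=n-j$, $\alpha=j/n$, and $V_j=V_j(K_n(n\rho))$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $j=o(n)$, then
\[
V_j\sim\frac{e^{n\cI(\alpha)}}{\gamma(j)}.
\]
This remains true if $M$ and $\rho$ depend on $n$ in an arbitrary way.
\item For every $\varepsilon>0$, uniformly for $\varepsilon\le\alpha\le1-\varepsilon$,
\[
V_j=\frac{e^{n\cI(\alpha)}}{\sqrt{2\pi n\Delta(\alpha)}}\bigl(1+O(1/n)\bigr).
\]
\item If $k=o(n)$, then
\[
V_j\sim\frac{R_{n,k}}{\gamma(k)}\,\frac{e^{n\cI(\alpha)}}{\sqrt{2\pi nv_1}},\qquad
R_{n,k}=\frac{\int_0^\infty Z^j\,\partial_\theta(b^k)\dd\theta}{\max_\theta Z^jb^k}\in[1,\gamma(k)].
\]
Here $Z$ and $b$ are taken at $\lambda=\lambda_\alpha$, and $R_{n,0}=1$.
\end{enumerate}
\end{theorem}

Every sequence of orders has a subsequence in one of these regimes. They merge into one formula under the condition
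\begin{equation}\label{eq:F}\tag{F}
\int_\R M'(s)^2e^{-\lambda M(s)}\dd s<\infty\quad\text{for some }0<\lambda<\lambda_1.
\end{equation}
It holds whenever $|M'|\le e^{o(M)}$ at infinity, for example for $|s|^p$ with $p\ge1$, for $\cosh s-1$, and for $e^{s^2}-1$.

\begin{corollary}[One formula for all orders]\label{cor:one}
Assume \eqref{eq:F}. Then $R_{n,k}\sim\gamma(k/2)$ for $k=o(n)$. The function $\Delta(\alpha)/\alpha$ extends continuously to $[0,1]$, with endpoint values $1$ and $2v_1$. Uniformly for $0\le j\le n$,
\[
V_j(K_n(n\rho))=(1+o(1))\frac{\gamma(k/2)}{\gamma(j)\gamma(k)}\sqrt{\frac{2\alpha}{\Delta(\alpha)}}\;e^{n\cI(\alpha)}.
\]
\end{corollary}

The central limit conjecture of \cite[Section~2.3]{KMP} also follows for these bodies.

\begin{corollary}[Central limit theorem]\label{cor:clt}
Let $M$ be any defining function, and let $\Pr(I_n=j)$ be proportional to $V_j(K_n(n\rho))$. The profile $\cI$ has a unique maximizer $\alpha_*\in(0,1)$, and $(I_n-\E I_n)/\sqrt n$ is asymptotically normal with variance $-1/\cI''(\alpha_*)$.
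\end{corollary}

\subsection{General convex functions}

Let $F\colon\R^n\to[0,\infty]$ be convex and lower semicontinuous with $F(0)=0$. Suppose that $K(c)=\{F\le c\}$ is a convex body for $c>0$. For $\lambda,\tau>0$ define the Moreau envelope and its integral by
\[
\cE(x)=\min_{s\in\R^n}\Bigl\{\lambda F(s)+\tfrac12\|x-\sqrt{2\pi}\,\tau s\|^2\Bigr\},\qquad
P_F(\lambda,\tau)=(2\pi)^{-n/2}\int_{\R^n}e^{-\cE(x)}\dd x.
\]
For $c>0$ put
\begin{equation}\label{eq:U}
U_j=\inf_{\lambda,\tau>0}e^{\lambda c}\tau^{-j}P_F(\lambda,\tau).
\end{equation}
If $F(x)=\sum_iM_i(x_i)$ with defining functions $M_i$, we call $K(c)$ a \emph{generalized Orlicz ball}. In that case we shall see that
\[
P_F=\prod_{i=1}^n(\tau Z_i+b_i)\quad\text{at }\theta=\frac{\lambda^2}{4\pi\tau^2}.
\]
If all $M_i$ equal $M$ and $c=n\rho$, then $U_j=e^{n\cI(j/n)}$.

\begin{theorem}[Bounds in every dimension]\label{thm:bounds}
For every $F$ as above, every $c>0$, and $0\le j\le n$,
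\[
\frac{U_j}{e(j+1)\gamma(j)}\le V_j(K(c))\le U_j.
\]
For generalized Orlicz balls the lower bound improves to $U_j/\gamma(j)^2$.
\end{theorem}

In particular, every sequence of sublevel sets has an exponential profile if and only if $n^{-1}\log U_{\lfloor\alpha n\rfloor}$ converges for each $\alpha$. For $F(x)=\sum_iM(x_i)$ and $c=n\rho$, where $M$ may now take the value $\infty$, the profile on $(0,1)$ is $\inf_{\lambda,\tau}\{\lambda\rho-\alpha\log\tau+\log P_M(\lambda,\tau)\}$.

\begin{theorem}[Generalized Orlicz balls]\label{thm:bulk}
Fix $\rho,\varepsilon>0$ and defining functions $\underline M\le\overline M$. Let $M_1,\dots,M_n$ be defining functions with $\underline M\le M_i\le\overline M$, let $c=n\rho$, and let $\varepsilon\le j/n\le1-\varepsilon$. Then \eqref{eq:U} has a unique minimizer $(\lambda,\tau)$, and
\[
V_j(K(c))=U_j\sqrt{\frac{\mathbf a}{2\pi\det\cH}}\;\bigl(1+O(1/n)\bigr),\qquad
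\mathbf a=\sum_{i=1}^n\frac{2\theta\tau A_i}{\tau Z_i+b_i}.
\]
Here $\theta=\lambda^2/(4\pi\tau^2)$, and $\cH$ is the Hessian at the origin of $(\sigma,\eta)\mapsto\log P_F(\lambda(1+\eta),\tau e^\sigma)$. The implied constant depends only on $\rho,\varepsilon,\underline M,\overline M$.
\end{theorem}

\section{The Moreau envelope and the exact formula}

Put $g_x(c)=\exp\{-\dist(x,\sqrt{2\pi}\tau K(c))^2/2\}$. This function is nondecreasing in $c$, and $e^{-\cE(x)}=\sup_{c\ge0}e^{-\lambda c}g_x(c)$. Monotonicity gives $e^{-\lambda c}g_x(c)\le\lambda\int_c^\infty e^{-\lambda c'}g_x(c')\dd c'$. Integrating in $x$ and using (P1), we obtain
\begin{equation}\label{eq:sandwich}
e^{-\lambda c}W_{K(c)}(\tau)\le P_F(\lambda,\tau)\le\lambda\int_0^\infty e^{-\lambda c'}W_{K(c')}(\tau)\dd c'.
\end{equation}

\subsection{One-dimensional identities}

\begin{lemma}[Derivatives in $\theta$]\label{lem:one}
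The functions $Z,A,b$ are positive, extend holomorphically to $\operatorname{Re}\theta,\operatorname{Re}\lambda>0$, and satisfy
\begin{equation}\label{eq:deriv}
Z_\theta=-A,\qquad b_\theta=\frac{\lambda A}{2\sqrt{\pi\theta}}.
\end{equation}
As $\theta$ runs over $(0,\infty)$, $Z$ decreases from $Z(0,\lambda)$ to $\ell$, and $b$ increases from $0$ to $1$. For measurable $g\ge0$,
\begin{equation}\label{eq:exp}
\int_0^\infty\E_A[g(h)]\,b_\theta\dd\theta=\int_0^\infty g(t)e^{-t}\dd t.
\end{equation}
\end{lemma}

\begin{proof}
The function $M$ grows at least linearly, $r^2e^{-\theta r^2}$ is bounded, and $B\le\sqrt{\pi/\theta}$. Hence holomorphy, the identity $Z_\theta=-A$, and the limits of $Z$ follow from dominated convergence. Along $\cG$ we have $\mathrm dh=\lambda r\dd s$, so
\[
\mathrm d\bigl(re^{-h-\theta r^2}\bigr)=e^{-h-\theta r^2}\bigl((1-2\theta r^2)\dd r-\lambda r^2\dd s\bigr).
\]
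The left side integrates to zero. Thus $B+2\theta B_\theta=\lambda A$, which is the formula for $b_\theta$. By Tonelli's theorem, the left side of \eqref{eq:exp} equals $\frac12\int g(h)e^{-h}\lambda|r|\dd s$. Substituting $t=h$ on each side of the origin proves \eqref{eq:exp}. For $g=1$ it shows that $b\in[0,1]$ has total increase $1$.
\end{proof}

Given $\tau,\theta>0$, define on $\cG$
\begin{equation}\label{eq:minty}
y=\sqrt{2\pi}\,\tau s,\qquad\xi=\sqrt{2\theta}\,r,\qquad x=y+\xi.
\end{equation}
Then $x\in\R$ parametrizes $\cG$. The functions $y(x)$ and $\xi(x)$ are nondecreasing, $1$-Lipschitz, and vanish at $0$. For every $\lambda>0$,
\begin{equation}\label{eq:mass}
(2\pi)^{-1/2}\int_\R e^{-h-\xi^2/2}\dd x=\tau Z+b.
\end{equation}

For the rest of this subsection let $\theta=\lambda^2/(4\pi\tau^2)$. Then $\lambda r=\sqrt{2\pi}\tau\xi$, which says that $s$ is the minimizer in the envelope of $M$ at $x$. Therefore
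\[
\cE=h+\xi^2/2,\qquad h'=\xi y',\qquad\cE'=\xi,\qquad P:=P_M(\lambda,\tau)=\tau Z+b.
\]
By \eqref{eq:deriv}, the function $\theta'\mapsto\tau Z(\theta',\lambda)+b(\theta',\lambda)$ increases strictly up to $\theta'=\theta$ and decreases strictly afterwards. In particular,
\begin{equation}\label{eq:Pbounds}
\max\{1,\tau Z(0,\lambda)\}\le P\le1+\tau Z(0,\lambda).
\end{equation}

Let $X$ have density $f=e^{-\cE}/(\sqrt{2\pi}P)$, and regard $h$ and $\xi$ as functions of $X$. Let $J\in\{0,1\}$ satisfy $\Pr(J=1\mid X)=y'(X)$. Conditional expectations given $J=1$ and $J=0$ are then $\E_Z$ and $\E_B$. Put
\[
q=\E J=\frac{\tau Z}P,\qquad a=\E[J\xi^2]=\frac{2\theta\tau A}P,\qquad v=\Var h,\qquad w=\E\Var(h\mid J).
\]

\begin{lemma}[The saddle point]\label{lem:saddle}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\Lambda(\sigma,\eta,\omega)$ be $\log(\tau e^\sigma Z+b)$ evaluated at $(\theta e^{2\omega},\lambda(1+\eta))$. Its second-order Taylor polynomial at the origin is
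\begin{equation}\label{eq:taylor}
\log P+q\sigma-\eta\E h+\tfrac12\Var(\sigma J-\eta h)+a\omega(\eta-\sigma)-\tfrac12a\omega^2.
\end{equation}
\item At the origin, $\log P(\lambda(1+\eta),\tau e^\sigma)$ has gradient $(q,-\E h)$. Its Hessian $\cH$ is the positive definite form $\Var(\sigma J-\eta h)+a(\sigma-\eta)^2$, and
\begin{equation}\label{eq:det}
\det\cH/a=\Var(J-h)+q(1-q)w/a.
\end{equation}
\item For $0<\alpha<1$, the function $\Psi=\lambda\rho-\alpha\log\tau+\log P$ has a unique minimizer, which corresponds to the unique solution of \eqref{eq:opt}. There $\Psi=\cI(\alpha)$ and $\det\cH/a=\Delta(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda(\sigma,\eta,0)=\log P+\log\E e^{\sigma J-\eta h}$. By \eqref{eq:deriv}, $\partial_\omega\Lambda$ is the product of $(1+\eta)e^{-\omega}-e^\sigma$ and a smooth function equal to $a$ at the origin. This proves (i). Substituting $\omega=\log(1+\eta)-\sigma$ gives the gradient and the Hessian. The covariance matrix of $(J,h)$ has determinant $q(1-q)w>0$, which yields positive definiteness and \eqref{eq:det}.

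By (ii), $\Psi$ is strictly convex in $(\log\tau,\lambda)$. Let $\ell(m)$ be the length of $\{M\le m\}$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:coercive}
\Psi\ge\lambda(\rho-m)+\log(1+\tau\ell(m))-\alpha\log\tau\qquad(m>0).
\end{equation}
Taking $m=\rho/2$ shows that $\Psi\to\infty$ as $\lambda+|\log\tau|\to\infty$. Taking $m=1/\lambda$ gives $\Psi\ge\alpha\log\ell(1/\lambda)-1\to\infty$ as $\lambda\to0$. So $\Psi$ has a unique critical point, its minimizer. The equations $q=\alpha$ and $\E h=\lambda\rho$ for this point are \eqref{eq:opt}.

For every $\theta'$, the inequality of arithmetic and geometric means gives
\[
\tau^{-\alpha}P\ge\tau^{-\alpha}\bigl(\tau Z+b\bigr)(\theta',\lambda)\ge e^{H(\alpha)}\bigl(Z^\alpha b^{1-\alpha}\bigr)(\theta',\lambda).
\]
For fixed $\lambda$, equality holds when $\tau$ minimizes the left side and $\theta'=\theta$, since then $q=\alpha$. Hence $\min\Psi=\cI(\alpha)$. Finally, $\Var(J-h)=w+q(1-q)(1-\E_Zh+\E_Bh)^2$ and $q(1-q)/a=qB/(\lambda A)$, so \eqref{eq:det} is \eqref{eq:Delta}.
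\end{proof}

Since $P_F=\prod_iP_{M_i}$ for generalized Orlicz balls, this proves $U_j=e^{n\cI(j/n)}$ for $K_n(n\rho)$. For $j=0$ and $j=n$ the identity follows from \eqref{eq:Pbounds}. We also need the partial minimum
\[
u(t)=\min_{\lambda>0}\{\lambda\rho+\log P(\lambda,e^t)\}.
\]
By the lemma and the implicit function theorem, $u$ is smooth and $u'$ maps $\R$ onto $(0,1)$. At the minimizing $\lambda$,
\begin{equation}\label{eq:u}
u'(t)=q,\qquad u''(t)=\frac{\det\cH}{a+v}>0,\qquad\cI(u'(t))=u(t)-tu'(t).
\end{equation}

\subsection{The radius transform}

Write $Q_j(\lambda)=\int_0^\infty e^{-\lambda c}V_j(K(c))\dd c$. In the next statement $\lambda$, $\tau$, and $\theta$ are unrelated. For smooth even $M_i=M$, it is equivalent to \cite[Proposition~3.1]{Sadok}.

\begin{proposition}[Exact formula]\label{prop:exact}
For every generalized Orlicz ball and all $\lambda,\tau>0$,
\begin{equation}\label{eq:exact}
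\lambda\sum_{j=0}^nQ_j(\lambda)\tau^j=\prod_{i=1}^n(1+\tau\ell_i)+\int_0^\infty\Theta(\tau,\theta,\lambda)\dd\theta,\qquad
\Theta=\tau\sum_{i=1}^nA_i\prod_{l\ne i}(\tau Z_l+b_l).
\end{equation}
If all $M_i$ equal $M$, then $\lambda Q_n=Z(0,\lambda)^n$, and for $k=n-j\ge1$,
\begin{equation}\label{eq:exactM}
\lambda Q_j(\lambda)=\binom nj\int_0^\infty Z^j\,\partial_\theta(b^k)\dd\theta.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\R^n$. For each $\theta$, decompose every coordinate as in \eqref{eq:minty}, and put $c_\theta=\sum_iM_i(s_i)$. The vector $(r_i)$ is a subgradient of $F$ at $(s_i)$, hence an outer normal of $K(c_\theta)$ there. Thus $g_x(c_\theta)=e^{-\|\xi\|^2/2}$. As $\theta$ increases, $c_\theta$ decreases continuously to $0$ from $F(x/(\sqrt{2\pi}\tau))$, a level beyond which $g_x=1$.

Each $y_i$ is locally Lipschitz in $(x_i,\theta)$, and it is constant along the curves $x_i=y_i+\sqrt{2\theta}\,r_i$ with $(s_i,r_i)$ fixed. Hence, almost everywhere,
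\[
\partial_\theta y_i=-\frac{r_i}{\sqrt{2\theta}}\,y_i',\qquad
\partial_\theta(\xi_i^2/2)=-\xi_i\partial_\theta y_i=r_i^2y_i'.
\]
Integration by parts and the substitution $c=c_\theta$ give, for almost every $x$,
\[
\lambda\int_0^\infty e^{-\lambda c}g_x(c)\dd c=g_x(0)+\int_0^\infty e^{-\lambda c_\theta-\|\xi\|^2/2}\sum_ir_i^2y_i'\dd\theta.
\]
Integrate against $(2\pi)^{-n/2}\dd x$. The set $K(0)$ is a box with sides $\ell_i$, which gives the first term in \eqref{eq:exact}. In the $i$-th summand, coordinate $i$ contributes $\tau A_i$, and every other coordinate contributes \eqref{eq:mass}. For equal functions, the coefficient of $\tau^j$ in \eqref{eq:exact} is $\binom nj(\ell^j-\int b^k\partial_\theta(Z^j)\dd\theta)$. A last integration by parts gives the remaining claims.
\end{proof}

\section{Bounds in every dimension}

We use an inequality of Gurvits \cite{Gurvits}. If $p_0,\dots,p_n>0$ and $i!\,p_i$ is log-concave, then
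\begin{equation}\label{eq:gurvits}
\inf_{\tau>0}\tau^{-j}\sum_ip_i\tau^i\le\gamma(j)p_j.
\end{equation}
Indeed, $i!\,p_i\le j!\,p_j\beta^{i-j}$ for some $\beta>0$ and all $i$. Take $\tau=j/\beta$, or let $\tau\to0$ if $j=0$.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
\emph{General functions.}
The upper bound follows from \eqref{eq:sandwich}. For the lower bound fix $\tau$, and put $W=W_{K(c)}$ and $m=\tau W'(\tau)/W(\tau)$. The function $(x,c')\mapsto g_x(c')$ is log-concave, so $c'\mapsto\log W_{K(c')}(\tau)$ is concave by Pr\'ekopa's theorem. Its right derivative $\kappa$ at $c$ lies in $[0,m/c]$, because $K(c)\subseteq K(c')\subseteq(c'/c)K(c)$ for $c'\ge c$. For $\lambda=\kappa+1/c$, \eqref{eq:sandwich} gives
\[
e^{\lambda c}P_F(\lambda,\tau)\le\lambda W(\tau)\int_0^\infty e^{-(c'-c)/c}\dd c'\le e(m+1)W(\tau).
\]
Let $\tau$ tend to the minimizer of $\tau^{-j}W(\tau)$, which is $0$ for $j=0$ and $\infty$ for $j=n$. Then $m\to j$, and (P2) and \eqref{eq:gurvits} give the lower bound.

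\emph{Generalized Orlicz balls.}
By \eqref{eq:Pbounds}, $U_0=1$. Let $j\ge1$. By (P3), there is $\beta>0$ with $V_j(K(c'))\le V_j(K(c))(1+\beta(c'-c))_+^j$ for all $c'$. For $\lambda=j\beta$, integration gives
\[
e^{\lambda c}\lambda Q_j(\lambda)\le\gamma(j)V_j(K(c)).
\]
It remains to prove $\inf_\tau\tau^{-j}P_F(\lambda,\tau)\le\gamma(j)\lambda Q_j(\lambda)$. For $j=n$ this follows from \eqref{eq:Pbounds} and $\lambda Q_n=\prod_iZ_i(0,\lambda)$.

For $j<n$ the infimum is attained at some $\tau$, and there $\sum_iq_i=j$. Freeze $\theta=\lambda^2/(4\pi\tau^2)$ and write $\prod_i(zZ_i+b_i)=\sum_lp_lz^l$. The equation $\sum_iq_i=j$ says that $z=\tau$ minimizes $z^{-j}\sum_lp_lz^l$. This polynomial has only real roots, so Newton's inequalities and \eqref{eq:gurvits} give $\tau^{-j}P_F\le\gamma(j)p_j$. Write $Z_I=\prod_{i\in I}Z_i$, and define $b_I,\ell_I$ likewise. Since every $b_i$ increases in $\theta$ and is at most $1$,
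\[
p_j=\sum_{|I|=j}Z_Ib_{I^c}\le\sum_{|I|=j}\Bigl(\ell_I-\int_\theta^\infty b_{I^c}\,\partial_{\theta'}Z_I\dd\theta'\Bigr)\le\lambda Q_j(\lambda),
\]
where the last step is \eqref{eq:exact}.
\end{proof}

\begin{remark}[Optimality]
Let $j\ge2$, $m=\lfloor j/2\rfloor$, and $c=1$. Take $M_i(s)=|s|/N$ for $i\le m$, and $M_i(s)=N\dist(s,[0,1])$ for $i>m$. Then $P_F\ge(2N\tau/\lambda)^m(1+\tau)^{n-m}$ and $K(1)\subseteq NB_1^m\times[-1/N,1+1/N]^{n-m}$, where $B_1^m$ is the unit cross-polytope. As $N\to\infty$, this gives $V_j\le(1+o(1))\frac{(2N)^m}{m!}\binom{n-m}{j-m}$. Letting $n\to\infty$ afterwards, we find $\liminf U_j/V_j\ge\gamma(m)\gamma(j-m)\sim\pi j$. So the factor $\gamma(j)^2\sim2\pi j$ is optimal up to an asymptotic factor $2$.
\end{remark}

\section{Proportional orders}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
\emph{Uniformity.}
The defining functions between $\underline M$ and $\overline M$ form a compact set for locally uniform convergence. On this set $Z$, $A$, and $P$ are continuous by dominated convergence, and hence so is $b=P-\tau Z$. By Vitali's theorem the same holds for their holomorphic extensions and derivatives. The minimizer $(\lambda,\tau)$ exists and is unique as in Lemma~\ref{lem:saddle}. It lies in a fixed compact subset of $(0,\infty)^2$, by \eqref{eq:coercive} for $\overline M$ and the bound $P_{M_i}\le P_{\underline M}$. All constants below are therefore uniform. In particular, the numbers $a_i$ and the eigenvalues of the covariance matrices of $(J_i,h_i)$ are bounded away from $0$ and $\infty$.

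\emph{Truncation.}
Write $\theta'=\theta e^{2\omega}$. The coefficient of $z^j$ in $\Theta(z,\theta',\zeta)$ is the Laplace transform in $\zeta$ of a positive measure on $[0,\infty)$. This measure has no atoms, because of the factors $A_i$. Let $G_{\theta'}$ be its distribution function. By \eqref{eq:exact} and uniqueness of Laplace transforms,
\[
V_j(K(c))=V_j(K(0))+\int_0^\infty G_{\theta'}(c)\dd\theta',\qquad
0\le G_{\theta'}(c)\le e^{\lambda c}\tau^{-j}\Theta(\tau,\theta',\lambda).
\]
Each $\tau Z_l+b_l$ has its strict maximum $P_{M_l}$ at the same point $\omega=0$. So it is at most $(1-\delta)P_{M_l}$ for $|\omega|\ge1$, with some $\delta>0$, and the same holds for its limit $1+\tau\ell_l$. Since $\int A_i\dd\theta'\le Z_i(0,\lambda)$, the term $V_j(K(0))$ and the range $|\omega|\ge1$ contribute $O(n(1-\delta)^nU_j)$.

\emph{Inversion.}
Put $z=\tau e^{\ii\sigma}$ and $\zeta=\lambda(1+\ii\eta)$. Substituting $m=M_i(s)$ on either side of $0$ writes $A_i(\theta',\zeta)$ as a sum of two integrals $\int_0^\infty|r|e^{-\theta'r^2}e^{-\zeta m}\dd m$, with $|r|$ monotone in $m$. The function $|r|e^{-\theta'r^2}$ has bounded variation, so $A_i(\theta',\zeta)=O(1/|\zeta|)$ for $|\omega|\le1$. The formulas of Cauchy and Fourier now give the absolutely convergent representation
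\[
\int_{|\omega|\le1}G_{\theta'}(c)\dd\theta'
=\frac1{(2\pi)^2}\int_{-\pi}^\pi\int_\R\int_{-1}^1\frac{e^{\zeta c}}{z^j}\,\frac{2\theta'\,\Theta(z,\theta',\zeta)}{1+\ii\eta}\dd\omega\dd\eta\dd\sigma.
\]

We claim that $|zZ_l+b_l|\le(1-\delta)P_{M_l}$ outside any fixed neighborhood of the origin, for some $\delta>0$. The inequality $|zZ_l+b_l|<P_{M_l}$ holds for $\omega\ne0$ by the above. It holds for $\eta\ne0$ because the law of $h$ under $\E_Z$ has an absolutely continuous part, and for $\eta=0\ne\sigma$ by the triangle inequality. Compactness gives the claim for bounded $\eta$. The part of $Z_l$ over $\{M_l\ge1\}$ is bounded below at $\eta=0$. It is $O(1/|\eta|)$ by the same substitution, as $e^{-\theta'r^2}/|r|$ is bounded and monotone on each half of that set. This gives the claim for large $\eta$. Hence the region outside the neighborhood is exponentially negligible.

\emph{The Gaussian integral.}
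Near the origin, the integrand is $U_j\mathbf a$ times a smooth amplitude equal to $1$ at the origin, times $e^{n\Phi}$. The amplitude and $\Phi$ have uniformly bounded derivatives, and $\Phi(0)=0$. By \eqref{eq:taylor} and minimality of $(\lambda,\tau)$, the linear part of $n\Phi$ vanishes, and its quadratic part is
\[
-\tfrac12\sum_i\Var(\sigma J_i-\eta h_i)+\ii\,\mathbf a\,\omega(\eta-\sigma)-\tfrac12\mathbf a\,\omega^2.
\]
Its real part is at most $-\delta n(\sigma^2+\eta^2+\omega^2)$. Rescale the variables by $n^{-1/2}$ and expand. The terms of order $n^{-1/2}$ are odd and integrate to zero, so the Gaussian approximation has relative error $O(1/n)$. Integration in $\omega$ gives $\sqrt{2\pi/\mathbf a}\,e^{-\mathbf a(\eta-\sigma)^2/2}$. By Lemma~\ref{lem:saddle}(ii), integration in $(\sigma,\eta)$ then gives the factor $2\pi/\sqrt{\det\cH}$. This proves the theorem.
\end{proof}

When all $M_i$ equal $M$, Lemma~\ref{lem:saddle}(iii) gives $\det\cH/\mathbf a=n\Delta(\alpha)$. This proves Theorem~\ref{thm:main}(ii).

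\begin{proof}[Proof of Corollary~\ref{cor:clt}]
By \eqref{eq:u}, $\cI$ is smooth with $\cI''<0$ on $(0,1)$, and its maximizer is $\alpha_*=u'(0)$. Apply Theorem~\ref{thm:main}(ii) and Taylor's formula near $\alpha_*$, and the bound $V_j\le e^{n\cI(j/n)}$ elsewhere. This shows that $(I_n-n\alpha_*)/\sqrt n$ has the stated normal limit and uniformly sub-Gaussian tails. Hence its mean tends to zero.
\end{proof}

\section{Sublinear orders}

In this section all constants are absolute, and again $\theta=\lambda^2/(4\pi\tau^2)$.

\begin{lemma}[Small $q$]\label{lem:small}
There are $q_0,C>0$ such that, whenever $q\le q_0$,
\[
\E h\le q,\qquad\E h^2\le4q,\qquad v\le\frac{Ca}{\log(1/q)},\qquad|\Var(J-h)-q|\le\frac{Cq}{\log(1/q)}.
\]
\end{lemma}

\begin{proof}
Put $N=\sqrt{2\pi}P$ and $L=\sqrt{\log(1/q)}$. Since $(1-q)P=b\le1$, we have $N\le6$ for $q\le1/2$. Let $\nu=y'f\dd x$, a measure of mass $q$ with $\int\xi^2\dd\nu=a$. Define
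\[
\kappa(x)=\frac{|\xi(x)|}{f(x)}\int_0^\infty f(x+t\operatorname{sgn}x)\dd t.
\]
As $h'=\xi y'$, Tonelli's theorem gives
\begin{equation}\label{eq:mills}
\E h=\int\kappa\dd\nu,\qquad\E h^2=2\int h\kappa\dd\nu,\qquad q-\E(J-h)^2=2\int h(1-\kappa)\dd\nu.
\end{equation}
For $x,t>0$, convexity of $\cE$ and the bound $\cE''\le1$ give
\[
\max\{\xi(x)t,\cE(t)\}\le\cE(x+t)-\cE(x)\le\xi(x)t+t^2/2,
\]
and symmetric bounds hold for $x<0$. With the standard lower bound on the Gaussian Mills ratio, they yield
\[
\frac{\xi^2}{1+\xi^2}\le\kappa\le\min\{1,N|\xi|\}.
\]

\emph{The region $|\xi|\le L$.}
If $x>0$ and $\xi(x)\le L$, then
\[
1-e^{-h(x)}=\int_0^x\xi e^{-h}y'\le\xi(x)e^{L^2/2}Nq=N\sqrt q\,\xi(x).
\]
The negative side is the same. So, for small $q_0$, we have $h\le2N\sqrt q\,|\xi|\le1$ on this region.

\emph{The region $|\xi|>L$.}
It consists of at most two half-lines, and $h\le1$ at their endpoints. On each of them $\nu=N^{-1}e^{-h}e^{-\xi^2/2}|\xi|^{-1}|\mathrm dh|$, and the factor $e^{-\xi^2/2}/|\xi|$ is nonincreasing in $h$. Thus the excess of $h$ over its endpoint value is stochastically dominated by a standard exponential variable. Consequently,
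\[
\int_{|\xi|>L}h\dd\nu\le2\nu(|\xi|>L)\le2\min\{q,a/L^2\}.
\]

Inserting these bounds into \eqref{eq:mills}, we obtain $\E h\le q$, $\E h^2\le4q$, and
\[
\E h^2\le4N^2\sqrt q\,a+4a/L^2,\qquad0\le q-\E(J-h)^2\le2Nq^{3/2}+4q/L^2.
\]
Since $|\E(J-h)|\le q$, the lemma follows.
\end{proof}

\begin{proposition}[Comparison with the Wills functional]\label{prop:wills}
Let $M,\rho,n,t$ vary in any way such that $u'(t)\to0$. Then
\[
u''(t)\sim u'(t),\qquad W_{K_n(n\rho)}(e^t)\sim e^{nu(t)}.
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:u}, \eqref{eq:det}, Lemma~\ref{lem:small}, and $w\le v$. For the second, put $\tau=e^t$ and $c=n\rho$. By \eqref{eq:sandwich}, only the lower bound needs proof.

\emph{Choice of the multiplier.}
Let $\lambda_0$ be the minimizer defining $u(t)$. At fixed $\tau$, the quantity $\tau Z$ decreases in $\lambda$, and $P\ge1$. Hence $q\le2u'(t)$ for all $\lambda\ge\lambda_0$, and Lemma~\ref{lem:small} applies on this whole range. Fix $T>1$ and write $d=\sqrt{nv}$. We have $\lambda c=n\E h$ at $\lambda_0$, while $\E h$ and $v$ stay bounded as $\lambda\to\infty$. So we can choose $\lambda>\lambda_0$ with
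\[
\lambda c=n\E h+Td.
\]
From now on all quantities refer to this $\lambda$. By Lemma~\ref{lem:small}, $\varepsilon:=v/a\to0$.

Let $X_1,\dots,X_n$ be independent with density $f$. Let $\cE_\mu$ be the envelope of $M$ with parameters $(\mu,\tau)$, and put $\phi(\mu)=\sum_i\cE_\mu(X_i)-\mu c$. This function is concave. Its derivative is $\sum_iM(s_i)-c$, where the $s_i$ are the minimizers in $\cE_\mu(X_i)$. By Lagrange duality, $\sup_{\mu>0}\phi(\mu)$ is half the squared distance from $(X_i)$ to $\sqrt{2\pi}\tau K_n(c)$. Therefore (P1) gives
\begin{equation}\label{eq:loss}
W_{K_n(c)}(\tau)=e^{\lambda c}P^n\,\E e^{-Y}\ge e^{nu(t)}\E e^{-Y},\qquad Y=\sup\phi-\phi(\lambda)\ge0.
\end{equation}
By Chebyshev's inequality, $g=-\lambda\phi'(\lambda)=\lambda c-\sum_ih(X_i)$ lies in $[0,2Td]$ with probability at least $1-T^{-2}$. On this event concavity gives $Y\le g$. It also gives $Y\le\delta g$ for any $\delta\in(0,1)$ with $\phi'((1-\delta)\lambda)\ge0$.

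\emph{Lowering the multiplier.}
Fix $\delta\in(0,1)$. The point of $\cG$ with parameter $x$ for the multiplier $\lambda$ has parameter $x-\delta\xi(x)$ for the multiplier $(1-\delta)\lambda$. Let $x\mapsto x^+$ be the inverse of this increasing map, and put $D(x)=h(x^+)-h(x)\ge0$. Then
\[
\lambda\phi'((1-\delta)\lambda)=\sum_iD(X_i)-g.
\]
For $x>0$ we have $1-e^{-D(x)}=e^{h(x)}\int_x^{x^+}h'(z)e^{-h(z)}\dd z$. Moreover, $e^hf=e^{-\xi^2/2}/(\sqrt{2\pi}P)$ is nonincreasing on $(0,\infty)$. Hence
\[
\int_0^\infty(1-e^{-D})f\dd x=\int_0^\infty h'(z)e^{-h(z)}\int_{z-\delta\xi(z)}^ze^{h(x)}f(x)\dd x\dd z\ge\delta\int_0^\infty\xi^2y'f\dd z.
\]
Adding the negative side gives $\E e^{-D(X_1)}\le1-\delta a$. By Markov's inequality,
\[
\Pr\Bigl(\sum_iD(X_i)<2Td\Bigr)\le e^{2Td-n\delta a}.
\]

\emph{Conclusion.}
Take $\delta=T(2d+1)/(na)$ if this number is less than $1$, and use $Y\le g$ otherwise. Since $na=d^2/\varepsilon$, with probability at least $1-T^{-2}-e^{-T}$ we have
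\[
Y\le2T\min\{d,\;T\varepsilon(2+1/d)\}\le2T^2(2\varepsilon+\sqrt\varepsilon).
\]
The last bound follows by distinguishing whether $d\le\sqrt\varepsilon$. In \eqref{eq:loss}, let $\varepsilon\to0$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The case $j=0$ is trivial. Passing to subsequences, we may assume that $j\ge1$ is constant or tends to infinity. Choose $t$ with $u'(t)=j/n$. As long as $u'$ is small, $(\log u')'$ is close to $1$ by Proposition~\ref{prop:wills}. Hence $u'\to0$ uniformly on $[t-1,t+1]$, and $nu''(t+\sigma)\sim je^\sigma$ uniformly for $|\sigma|\le1$.

Let $\Pr(I=i)=V_ie^{it}/W_{K_n(n\rho)}(e^t)$. By Proposition~\ref{prop:wills}, uniformly for $|\sigma|\le1$,
\[
\E e^{\sigma(I-j)}\sim\exp\{(1+o(1))\,j(e^\sigma-1-\sigma)\}.
\]
If $j$ is constant, $I$ converges to a Poisson variable with mean $j$. If $j\to\infty$, then $(I-j)/\sqrt j$ is asymptotically standard normal, and (P2) and (P4) give $\Pr(I=j)\sim(2\pi j)^{-1/2}$. In both cases $\Pr(I=j)\sim1/\gamma(j)$. Thus $V_j\sim e^{nu(t)-jt}/\gamma(j)$, and $nu(t)-jt=n\cI(j/n)$ by \eqref{eq:u}.
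\end{proof}

\section{Orders of sublinear codimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
As $\alpha\to1$, the convex functions $\lambda\rho+\sup_\theta\log(Z^\alpha b^{1-\alpha})$ of $\lambda$ converge pointwise to $\lambda\rho+\log Z(0,\lambda)$. Hence $\lambda:=\lambda_\alpha\to\lambda_1$. Let $S$ have density $e^{-\lambda c}V_j(K_n(c))/Q_j(\lambda)$, which is log-concave by (P3). We shall prove that
\begin{equation}\label{eq:CLT}
(\lambda S-\lambda n\rho)/\sqrt n\ \text{ converges in law to }\mathcal N(0,v_1).
\end{equation}
Then (P4) gives $V_j\sim e^{\lambda n\rho}\lambda Q_j(\lambda)/\sqrt{2\pi nv_1}$, and the asserted formula follows from Proposition~\ref{prop:exact} and \eqref{eq:binom}.

If $k=0$, then $\lambda S$ is a sum of $n$ independent copies of $h$ under $\E_Z$ at $(0,\lambda_1)$ and one exponential variable, so \eqref{eq:CLT} is clear. Let $k\ge1$.

\emph{A mixture representation.}
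By \eqref{eq:exactM} and \eqref{eq:deriv},
\[
Q_j=\binom njk\int_0^\infty Z^jb^{k-1}\frac{A}{2\sqrt{\pi\theta}}\dd\theta.
\]
So $\lambda S$ can be generated as follows. Draw $\theta$ from the law $\Pi$ proportional to $Z^j\dd(b^k)$. Given $\theta$, add independent copies of $h$: $j$ of type $Z$, $k-1$ of type $B$, and one of type $A$.

\emph{The mixing law.}
Use $t=\log b\in(-\infty,0)$ as variable. Then $\Pi$ has density proportional to $e^{\Xi}$, where
\[
\Xi=kt+j\log Z,\qquad\Xi'=k-\chi,\qquad\chi=\frac{2j\sqrt{\pi\theta}\,b}{\lambda Z}.
\]
By \eqref{eq:opt}, $\chi=k$ at the point $\bar t$ corresponding to $\theta_\alpha$. Since $\chi e^{-t}$ increases, $\Xi$ is concave and
\begin{equation}\label{eq:peak}
\Xi(\bar t+x)-\Xi(\bar t)\le-k(e^x-1-x).
\end{equation}
Integrating gives $R_{n,k}\le\gamma(k)$. The bound $R_{n,k}\ge1$ holds because $Z$ is decreasing.

Fix $\beta>1$ and let $\cT=\{t:\Xi(t)\ge\Xi(\bar t)-\beta\}$. Constants may now depend on $M,\rho,\beta$. Comparing the concave function $\Xi$ with its chords from $\bar t$ to the endpoints of $\cT$ gives $\Pi(\cT^c)\le1/(e^\beta-1)$. By \eqref{eq:peak}, on $\cT$ we have
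\begin{equation}\label{eq:window}
|t-\bar t|\le C/\sqrt k,\qquad j\,|\log Z(t)-\log Z(\bar t)|\le C\sqrt k.
\end{equation}
The equation $\chi(\bar t)=k=o(n)$ forces $\theta_\alpha\to0$ and $b(\bar t)\ge k/(Cn)$. By \eqref{eq:window}, uniformly on $\cT$,
\[
\theta\to0,\qquad b\ge\frac k{Cn},\qquad\frac{k+\chi}b\le Cn.
\]

\emph{Conditional fluctuations.}
Let $t\in\cT$. The moments of $h$ of type $Z$ converge uniformly to those at $(0,\lambda_1)$. By Lyapunov's theorem, the centered sum of the $j$ terms of type $Z$, divided by $\sqrt n$, converges to $\mathcal N(0,v_1)$ uniformly on $\cT$.

A term of type $B$ exceeds $L$ with probability at most $e^{-L}/b$. Hence
\begin{equation}\label{eq:Bmoment}
\E_Bh^2\le C\log^2(n/k),
\end{equation}
and the sum of these terms has variance $O(k\log^2(n/k))=o(n)$.

Since $\int Z^j\dd(b^k)\ge\max Z^jb^k$, we have $\mathrm d\Pi/\mathrm db\le k/b\le Cn$ on $\cT$. By \eqref{eq:exp}, the probability that $t\in\cT$ and the term of type $A$ exceeds $2\log n$ is $O(1/n)$.

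\emph{The conditional mean.}
Put $m(t)=j\E_Zh+k\E_Bh$. By \eqref{eq:opt}, $m(\bar t)=\lambda n\rho$. Differentiating \eqref{eq:deriv} in $\lambda$ gives, as $\theta$ varies,
\[
\mathrm d(Z\E_Zh)=\E_Ah\dd Z,\qquad\mathrm d(b\,\E_Bh)=(\E_Ah-1)\dd b.
\]
Therefore
\[
\mathrm dm=\E_Ah\dd\Xi-j\,\E_Zh\dd\log Z-k(1+\E_Bh)\dd t.
\]
By \eqref{eq:window} and \eqref{eq:Bmoment}, the last two terms have total variation $O(\sqrt k\log(n/k))=o(\sqrt n)$ on $\cT$. For the first term, note that $\Xi$ has total variation at most $2\beta$ on $\cT$, and that $|\mathrm d\Xi|\le Cn\dd b$ there. By \eqref{eq:exp},
\[
\int_{\cT}\E_Ah\,|\mathrm d\Xi|\le2\beta\log n+Cn\int_0^1\E_A(h-\log n)_+\dd b=2\beta\log n+C.
\]
Thus $m=\lambda n\rho+o(\sqrt n)$ uniformly on $\cT$. Letting $n\to\infty$ and then $\beta\to\infty$ proves \eqref{eq:CLT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Under \eqref{eq:F}, $A$ has a finite positive limit as $(\theta,\lambda)\to(0,\lambda_1)$. Integrating \eqref{eq:deriv} from $0$ shows that $B/(\lambda A)\to1$. Hence, uniformly on $\cT$,
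\[
\frac{\mathrm d\log\chi}{\mathrm dt}=1+\frac\chi j+\frac B{\lambda A}\to2,\qquad
\Xi(\bar t+x)-\Xi(\bar t)=-(1+o(1))\frac k2(e^{2x}-1-2x).
\]
As $\theta\to0$ on $\cT$, the function $\Xi$ has dropped by exactly $\beta$ at both endpoints of $\cT$. Letting $n\to\infty$ and then $\beta\to\infty$, we obtain
\[
R_{n,k}\sim k\int_\R\exp\Bigl\{-\frac k2(e^{2x}-1-2x)\Bigr\}\dd x=\gamma(k/2).
\]

The bound \eqref{eq:Bmoment} holds at $(\theta_\alpha,\lambda_\alpha)$ for all real $\alpha$ near $1$, with $k/n$ replaced by $1-\alpha$. Together with $B/(\lambda A)\to1$, it gives $\Delta(\alpha)\to2v_1$ as $\alpha\to1$. By \eqref{eq:det} and Lemma~\ref{lem:small}, $\Delta(\alpha)/\alpha\to1$ as $\alpha\to0$. Finally, $\gamma(k/2)/\gamma(k)\to2^{-1/2}$ as $k\to\infty$. So the asserted formula agrees with Theorem~\ref{thm:main} along every sequence with convergent $j/n$. This is equivalent to uniformity.
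\end{proof}

\begin{remark}[The role of \eqref{eq:F}]\label{rem:fisher}
The relation $R_{n,k}\sim\gamma(k/2)$ can fail even for the surface area. Let $M$ be even, with slope $r_i$ on $[i,i+1]$. Here $r_0=1$, and for $i\ge1$ we set $m_i=M(i)$, $n_i=\lceil e^{m_i^2}\rceil$, and $r_i=n_i^2$. With a standard normal variable $N$, and with $r_{-1}=m_0=0$,
\[
b=\sum_{l\ge0}e^{-\lambda m_l}\Pr\bigl(\sqrt{2\theta}\,r_{l-1}<|N|<\sqrt{2\theta}\,r_l\bigr).
\]
For $n=n_i$, this gives $b\sim e^{-\lambda m_i}$ uniformly for $n^{-2}\le\theta\le n^{-1/2}$. By \eqref{eq:deriv}, the ratio $(Z/Z(0,\lambda))^{n-1}$ tends to $1$ at $\theta=n^{-2}$, and it is at most $e^{-\delta\sqrt n}$ at $\theta=n^{-1/2}$ for some $\delta>0$. Hence $R_{n_i,1}\to1$, whereas $\gamma(1/2)=\sqrt{\pi e/2}>2$.
\end{remark}

\section{Consistency with known cases}

\emph{Euclidean balls.}
For $M(s)=s^2$, the optimal pair satisfies $\lambda+4\theta=\lambda/\alpha$. Then $\alpha B=\lambda A$, and $h$ has the same law of types $Z$ and $B$, with variance $\alpha^2/2$. Thus $\Delta(\alpha)=\alpha$. The classical formula $V_j(B_2^n)=\binom nj\pi^{j/2}\Gamma(k/2+1)/\Gamma(n/2+1)$ can be rewritten as
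\[
V_j(\sqrt{n\rho}\,B_2^n)=\frac{\gamma(k/2)}{\gamma(j)\gamma(k)}\,\frac{\gamma(n)}{\gamma(n/2)}\,e^{n\cI(\alpha)}.
\]
Since $\gamma(n)/\gamma(n/2)\to\sqrt2$, this agrees with Corollary~\ref{cor:one} at all orders.

\emph{Cross-polytopes.}
For $M(s)=|s|$ we have $Z=A=2e^{-\theta}/\lambda$ and $b=\operatorname{erf}\sqrt\theta$. By homogeneity, \eqref{eq:exactM} becomes
\[
V_j(B_1^n)=\frac{2^j}{j!}\binom nj\int_0^\infty e^{-j\theta}\dd\bigl((\operatorname{erf}\sqrt\theta)^k\bigr),
\]
which is the formula of Betke and Henk \cite{BH}. Here $\Delta(\alpha)=\alpha(1+(1-\alpha)/(2\theta_\alpha))$ and $v_1=1$.

\section{Concluding remarks}

\emph{Generalized Orlicz balls.}
For coordinate-dependent functions we have sharp asymptotics only at proportional orders. At the other orders, Theorem~\ref{thm:bounds} leaves a factor $O(j)$ undetermined.

\emph{General convex functions.}
Functions with infinite values are covered by Theorem~\ref{thm:bounds}, but not by Theorem~\ref{thm:main}. We do not know whether the factor $O(j^{3/2})$ for general $F$ can be reduced to $O(j)$.

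\emph{Curvature measures.}
The limit law for the coordinates under the curvature measures, proposed in \cite{Sadok}, is not addressed here.

\begin{thebibliography}{99}

\bibitem{AHY} D. Alonso-Guti\'errez, M. A. Hern\'andez Cifre, and J. Yepes Nicol\'as, \emph{Further inequalities for the (generalized) Wills functional}, arXiv:1912.07993.

\bibitem{BW} F. Barthe and P. Wolff, \emph{Volume properties of high-dimensional Orlicz balls}, in High Dimensional Probability IX, Progr. Probab. 80, Birkh\"auser, 2023.

\bibitem{Bender} E. A. Bender, \emph{Central and local limit theorems applied to asymptotic enumeration}, J. Combin. Theory Ser. A 15 (1973), 91--111.

\bibitem{BH} U. Betke and M. Henk, \emph{Intrinsic volumes and lattice points of crosspolytopes}, Monatsh. Math. 115 (1993), 27--33.

\bibitem{CS} M. Cule and R. Samworth, \emph{Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density}, Electron. J. Stat. 4 (2010), 254--270.

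\bibitem{Gurvits} L. Gurvits, \emph{On multivariate Newton-like inequalities}, in Advances in Combinatorial Mathematics, Springer, 2009, 61--78.

\bibitem{Hadwiger} H. Hadwiger, \emph{Das Wills'sche Funktional}, Monatsh. Math. 79 (1975), 213--221.

\bibitem{JA} V. Jog and V. Anantharam, \emph{Intrinsic entropies of log-concave distributions}, arXiv:1702.01203.

\bibitem{Kab} Z. Kabluchko, \emph{Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones}, arXiv:2611.39126.

\bibitem{KMP} Z. Kabluchko, A. Marynych, and J. Prochno, \emph{Intrinsic volumes of $\ell_p$-balls and a continuum of Maxwell--Poincar\'e--Borel laws for their curvature measures}, arXiv:2605.11995.

\bibitem{KP} Z. Kabluchko and J. Prochno, \emph{The maximum entropy principle and volumetric properties of Orlicz balls}, J. Math. Anal. Appl. 495 (2021), 124687.

\bibitem{LMNPT} M. Lotz, M. B. McCoy, I. Nourdin, G. Peccati, and J. A. Tropp, \emph{Concentration of the intrinsic volumes of a convex body}, arXiv:1810.12412.

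\bibitem{McMullen} P. McMullen, \emph{Inequalities between intrinsic volumes}, Monatsh. Math. 111 (1991), 47--53.

\bibitem{Sadok} M. Sadok, \emph{Exponential profiles for the intrinsic volumes of Orlicz balls}, arXiv:2610.16904.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
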